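# Linear systems over Colombeau algebras: a uniform fundamental principle and a spectral theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vernaeve described the ideals of the ring $\widetilde{\mathbb C}$ of Colombeau generalized numbers and showed that the Hahn–Banach theorem can fail over it. This blocks the classical route to existence theorems. We determine exactly when an arbitrary system of linear partial differential equations with coefficients in $\widetilde{\mathbb C}$ is solvable in the Colombeau algebra $\mathcal G(\Omega)$ of a convex open set. The only obstructions come from principal ideals of $\widetilde{\mathbb C}$. The proof rests on a result in classical analysis: the Ehrenpreis–Malgrange–Palamodov existence theorem holds with estimates independent of the coefficients of the system. We also describe all closed ideals of $\mathcal G(\Omega)$, for every open set $\Omega$.

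## 1. Introduction

### Notation

Let $n\ge1$ and let $\Omega\subset\mathbb R^n$ be open and nonempty. Fix an exhaustion of $\Omega$ by nonempty compact sets $K_j\subset\operatorname{int}K_{j+1}$, $j\ge1$, convex if $\Omega$ is convex. Put
$$\|f\|_j=\max_{|\alpha|\le j}\,\sup_{K_j}|\partial^\alpha f|,$$
taking the maximum over components if $f$ is a vector.

A net $(f_\varepsilon)_{0<\varepsilon<1}$ in $C^\infty(\Omega)$ is *moderate* if each $\|f_\varepsilon\|_j$ is $O(\varepsilon^{-m})$ for some $m$. It is *negligible* if each $\|f_\varepsilon\|_j$ is $O(\varepsilon^m)$ for all $m$. The quotient is $\mathcal G(\Omega)$. The conditions $\|f_\varepsilon\|_j=O(\varepsilon^m)$ define a basis of neighbourhoods of $0$ for the *sharp topology*. Nets of constants give the ring $R=\widetilde{\mathbb C}$.

For a vector $X$ of polynomials in $z=(z_1,\dots,z_n)$, let $\|X\|$ be the Euclidean norm of its list of coefficients. Over $R$ this is defined on representatives, and $\|X\|R$ is the ideal generated by the coefficients of $X$. Throughout, $P$ is a $q\times p$ polynomial matrix and $Q$ is a polynomial row of length $q$.

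### Previous results

*Ideals.* Aragona, Juriaans, Oliveira and Scarpalézos [1, 2] studied the ideals of $R$ as a basis for an algebraic theory of $\mathcal G(\Omega)$. Vernaeve [22] proved that the closed ideals of $R$ are the intersections of maximal ideals, and that the residue fields are Robinson's asymptotic fields. He also proved that $\overline{aR}=\operatorname{Ann}\operatorname{Ann}(a)$. Khelif and Scarpalézos [15] studied the maximal closed ideals of $\mathcal G(\Omega)$.

*Extension theorems.* Assuming $2^{\aleph_0}<2^{\aleph_1}$, Vernaeve [22, Thm. 10.1] disproved the Hahn–Banach theorem over $R$. Positive results cover closed edged submodules of Hilbert modules [9] and functionals given by nets on internal submodules [14]. They do not give extensions that commute with differential operators.

*Solvability.* Hörmann and Oberguggenberger [13] characterized the scalar operators over $R$ that are solvable for all compactly supported data. Garetto constructed fundamental solutions for them [7] and gave sufficient conditions for local solvability with variable coefficients [8].

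*The classical theorem.* For a fixed complex system and convex $\Omega$, the equation $P(\partial)u=f$ is solvable in $C^\infty(\Omega)^p$ if and only if
$$QP=0\ \Longrightarrow\ Q(\partial)f=0. \tag{1}$$
This is the existence part of the fundamental principle of Ehrenpreis, Malgrange and Palamodov [6, 16, 18]. Its estimates depend on $P$. Dependence on parameters is understood for scalar operators [17, 21]. A recent preprint [3, Thm. C] proves a uniform division estimate between two balls, for compact families of homogeneous matrices with constant Hilbert polynomial.

Over $R$, condition (1) is not sufficient, since there are principal ideals $aR$ that are not closed. Nor can one apply the classical theorem separately for each $\varepsilon$. Its constants blow up when the system degenerates, and a negligible change of $P_\varepsilon$ can change all its compatibility conditions.

### New results

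**Theorem A.** *Let $\Omega$ be convex, $P\in R[z]^{q\times p}$ and $f\in\mathcal G(\Omega)^q$.*

*(a) The system $P(\partial)u=f$ has a solution $u\in\mathcal G(\Omega)^p$ if and only if*
$$Q(\partial)f\in\|QP\|\,\mathcal G(\Omega)\qquad\text{for all }Q\in R[z]^q. \tag{2}$$
*It suffices to test finitely many rows $Q$, which depend only on $P$.*

*(b) $f$ lies in the closure of the range of $P(\partial)$ if and only if (1) holds for all $Q\in R[z]^q$.*

For example, for the system $\partial_1^2u=f_1$, $(\partial_1\partial_2+a)u=f_2$, the conditions (2) include
$$\partial_1f_2-\partial_2f_1\in a\,\mathcal G(\Omega),\qquad \partial_2^2f_1+(a-\partial_1\partial_2)f_2\in a^2\mathcal G(\Omega).$$

**Corollary 1.** *Let $\Omega$ be convex, and let $z_i$ act on $\mathcal G(\Omega)$ as $\partial_i$.*

1. *(Hahn–Banach theorem for differential modules.) Let $L\subset R[z]^p$ be a finitely generated submodule. An $R[z]$-linear map $\Phi:L\to\mathcal G(\Omega)$ extends to $R[z]^p$ if and only if $\Phi(X)\in\|X\|\,\mathcal G(\Omega)$ for all $X\in L$.*
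2. *A system that is solvable near every point of $\Omega$ is solvable on $\Omega$.*
3. *If $R[z]^p/R[z]^qP$ is flat over $R$, then (1) suffices for solvability, and the range of $P(\partial)$ is closed.*
4. *$\mathcal G(\Omega)$ is an injective $\mathbb C[z]$-module.*

Theorem A follows from a statement about ordinary smooth functions.

**Theorem B (uniform fundamental principle).** *Given $n,p,q,\mu$, there is an integer $D$ with the following property. For each convex $\Omega$ there are integers $m_j\ge1$, depending only on $j,n,p,q,\mu$ and the exhaustion, such that the following holds.*

*Let $P\in\mathbb C[z]^{q\times p}$ have degree at most $\mu$, let $f\in C^\infty(\Omega)^q$, and let $2\le B_1\le B_2\le\cdots$. Suppose that*
$$\|Q(\partial)f\|_j\le B_j\|QP\|\qquad\text{for all } j \text{ and all } Q \text{ with }\deg Q\le D. \tag{3}$$
*Then $P(\partial)u=f$ has a smooth solution with $\|u\|_j\le (B_{m_j})^{m_j}$ for all $j$.*

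Nothing is assumed about the coefficients of $P$. The hypothesis is also necessary: if $f=P(\partial)u$, then (3) holds with $B_j=2+C\|u\|_{j+D+\mu}$, where $C$ is independent of $P$. For fixed $P$, condition (1) implies (3) for some $B_j$, so Theorem B contains the classical existence theorem.

**Corollary 2.** *Let $\Omega$ be convex. Every sequence of complex $q\times p$ systems of bounded degree has a subsequence $(P_\nu)$ whose solution spaces converge to that of a constant coefficient system $P_\infty$. That is, the solutions of $P_\infty(\partial)u=0$ are exactly the limits in $C^\infty(\Omega)^p$ of solutions of $P_\nu(\partial)u_\nu=0$.*

The main step is a division theorem. Put $\omega(z)=2+|z|^2$. A *weight* is a continuous plurisubharmonic function $\varphi:\mathbb C^n\to\mathbb R$. If $\varphi$ is a weight, so is
$$\varphi^{[m]}(z)=\max_{|w|\le m}\varphi(z+w)+m\log\omega(z).$$

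**Theorem C (uniform division).** *There is $N=N(n,p,q,\mu)$ with the following property. Let $P\in\mathbb C[z]^{q\times p}$ have degree at most $\mu$, let $\varphi$ be a weight, and let $v$ be a row of entire functions with $|vP|\le e^\varphi$. Then*
$$vP=\sum_{i=1}^Na_iQ_iP,$$
*where $\deg Q_i\le N$, $\|Q_iP\|\le1$, and the $a_i$ are entire with $|a_i|\le \exp\varphi^{[N]}$.*

Our last theorem carries the description of closed ideals from $R$ to $\mathcal G(\Omega)$. A *point* is an ultrafilter $\mathfrak u$ on $(0,1)\times\Omega$ that contains $(0,\eta)\times K$ for some compact $K\subset\Omega$ and all $\eta\in(0,1)$.

Consider the functions $a(\varepsilon,x)$ satisfying $|a|\le\varepsilon^{-m}$ on a set in $\mathfrak u$ for some $m$. Factor out those satisfying $|a|\le\varepsilon^m$ on a set in $\mathfrak u$ for every $m$. The quotient is Robinson's valued field $F_{\mathfrak u}$. Taylor expansion gives a ring homomorphism
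$$J_{\mathfrak u}:\mathcal G(\Omega)\to F_{\mathfrak u}[[X_1,\dots,X_n]],\qquad J_{\mathfrak u}f=\sum_\alpha[\partial^\alpha f_\varepsilon(x)]\,\frac{X^\alpha}{\alpha!}.$$

**Theorem D (spectral theorem).** *Let $\Omega$ be any open set and $L\subset\mathcal G(\Omega)^p$ any $\mathcal G(\Omega)$-submodule. Then $f\in\overline L$ if and only if, for every point $\mathfrak u$, $J_{\mathfrak u}f$ lies in the $F_{\mathfrak u}[[X]]$-module generated by $J_{\mathfrak u}L$.*

*In particular, the closed ideals of $\mathcal G(\Omega)$ are exactly the intersections of ideals $J_{\mathfrak u}^{-1}(\mathfrak a)$, where $\mathfrak a$ is an ideal of $F_{\mathfrak u}[[X]]$.*

This is the analogue of Whitney's spectral theorem [23]. Vernaeve's two descriptions of closures are the zero-dimensional counterparts of Theorems A(b) and D.

To my knowledge, Theorems A–D are new. We do not treat the other part of the fundamental principle, the integral representation of homogeneous solutions.

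Several methods are borrowed. The use of ultrapowers for uniform bounds follows van den Dries and Schmidt [5]. Section 3.3 adapts Hörmander's cohomology with bounds [11, §7.6]. Lemma 5 is a quantitative form of Ehrenpreis's analytic uniformity [6]. The partition of unity in Section 6 is of Harvey–Polking type [10].

## 2. Tools

Besides standard functional analysis and the Paley–Wiener–Schwartz theorem [12, Thm. 7.3.1], we use three results.

**(N)** (Nagata, Raynaud–Gruson; see [19] and [20, Tag 053E].) Let $O$ be a valuation ring. A finitely generated $O[z]$-module that is torsion-free over $O$, or equivalently flat over $O$, is finitely presented over $O[z]$.

**(P)** (Douady's privileged neighbourhoods [4, §7].) Let $\cdots\xrightarrow{e_2}\mathbb C[w]^{s_1}\xrightarrow{e_1}\mathbb C[w]^{s_0}$ be exact in positive degrees. Every neighbourhood of $0\in\mathbb C^n$ contains a compact polycylinder $\Delta$, with $0\in\operatorname{int}\Delta$, that has the following property. Over the Banach algebra $\mathcal B(\Delta)$ of functions continuous on $\Delta$ and holomorphic inside, the complex is exact in positive degrees and $e_1$ has closed range.

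Douady treats finite resolutions of coherent analytic sheaves. The form above follows because analytification is exact and, by Hilbert's syzygy theorem, our complex is homotopy equivalent to a finite free resolution with the same first map.

**(H)** (Hörmander [11, Thm. 4.4.2].) Let $\psi$ be plurisubharmonic on a pseudoconvex open set $U\subset\mathbb C^n$. For every $\bar\partial$-closed $(0,j+1)$-form $g\in L^2(U,e^{-\psi})$ there is $h$ with $\bar\partial h=g$ and
$$\int_U|h|^2e^{-\psi}\omega^{-2}\le\int_U|g|^2e^{-\psi}.$$

Since $\omega\ge2$ and $\omega(z+w)\le\omega(z)\omega(w)$, for all $C$ and $m$ there is $m'$, independent of $\varphi$, such that
$$C\,\omega(z')^C\exp\varphi^{[m]}(z')\le \exp\varphi^{[m']}(z)\qquad\text{whenever }|z-z'|\le C. \tag{4}$$

We also need the standard stability of exact sequences of Banach spaces.

**Lemma 1.** *Let $X\xrightarrow{S}Y\xrightarrow{T}Z$ be bounded operators between Banach spaces, with $\operatorname{im}S=\ker T$ and $\operatorname{im}T$ closed. There is $C$ such that, for all $S',T'$ sufficiently close to $S,T$ with $T'S'=0$:*

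- *every $y\in\ker T'$ equals $S'x$ for some $x$ with $\|x\|\le C\|y\|$;*
- *every $t\in\operatorname{im}T'$ equals $T'y$ for some $y$ with $\|y\|\le C\|t\|$.*

*Proof.* By the open mapping theorem there is $c$ such that each $y$ admits an $x$ with $\|x\|\le c\|y\|$ and $\|y-Sx\|\le c\|Ty\|$. Suppose both perturbations have norm at most $1/(4c)$. Then $y_1=y-S'x$ satisfies
$$T'y_1=T'y,\qquad\|y_1\|\le c\|T'y\|+\tfrac12\|y\|.$$
Iterating gives $y_k$ with $T'y_k=T'y$ and $\|y_k\|\le2c\|T'y\|+2^{-k}\|y\|$. If $T'y\ne0$, a large $k$ proves the second assertion with $C=3c$. If $T'y=0$, the successive vectors $x$ sum to a preimage of $y$ of norm at most $2c\|y\|$. ∎

## 3. Proof of Theorem C

Suppose the theorem is false. For each $\nu\in\mathbb N$, choose $(P_\nu,\varphi_\nu,v_\nu)$ for which the conclusion fails with $N=\nu$. Fix a free ultrafilter on $\mathbb N$. The words "almost all" and "limit" refer to it. The conclusion weakens as $N$ grows, so it suffices to prove it for one $N$ and almost all $\nu$.

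### 3.1. Resolutions

Let ${}^*\mathbb C$ be the ultrapower of $\mathbb C$. The classes of bounded sequences form a valuation ring $O$ with fraction field ${}^*\mathbb C$. Taking limits is a surjective ring homomorphism $O\to\mathbb C$.

A polynomial matrix over ${}^*\mathbb C$, written in boldface, is represented by a sequence of complex polynomial matrices of bounded degree. Any finite set of identities between such matrices holds for the representatives for almost all $\nu$.

Let $\mathbf P=[P_\nu]$ and $L={}^*\mathbb C[z]^q\,\mathbf P$.

**Lemma 2.** *Let $\boldsymbol\zeta\in{}^*\mathbb C^n$ and $w=z-\boldsymbol\zeta$. The module $M=O[w]^p/(L\cap O[w]^p)$ has a resolution by free $O[w]$-modules of finite rank that starts with $O[w]^p$. Its coefficientwise limit is exact in positive degrees.*

*Proof.* The module $M$ embeds in the ${}^*\mathbb C$-vector space ${}^*\mathbb C[z]^p/L$, so it is torsion-free over $O$. By (N), $L\cap O[w]^p$ is finitely generated. It is again torsion-free, so we can iterate. The homology of the limit complex is $\operatorname{Tor}^O_i(M,\mathbb C)$, which vanishes for $i>0$ because $M$ is flat. ∎

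Fix such a resolution for $\boldsymbol\zeta=0$, with maps
$$\mathbf d_i:O[z]^{r_i}\to O[z]^{r_{i-1}},\qquad r_0=p.$$
Choose representatives $d_{i,\nu}$ with bounded coefficients. Write $\mathcal H(U)$ for the holomorphic functions on $U$, and define presheaves
$$\mathcal K_{0,\nu}(U)=d_{1,\nu}\big(\mathcal H(U)^{r_1}\big),\qquad \mathcal K_{i,\nu}(U)=\{g\in\mathcal H(U)^{r_i}:d_{i,\nu}g=0\}\quad(i\ge1).$$

### 3.2. Local division

The limit of the complex $\mathbf d$ does not see the parts of the characteristic varieties that escape to infinity. We therefore recentre at a worst point and compare two resolutions.

**Lemma 3.** *Let $i\ge0$ and $\varrho>0$. There is an integer $m\ge1$ such that the following holds for almost all $\nu$ and all $\zeta\in\mathbb C^n$. For each $g\in\mathcal K_{i,\nu}(B(\zeta,\varrho))$ with $|g|\le1$, there is a holomorphic $h$ on $B(\zeta,\varrho/m)$ with*
$$d_{i+1,\nu}h=g,\qquad|h|\le\omega(\zeta)^m.$$

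*Proof.* Call $(\nu,\zeta)$ *$m$-bad* if the assertion fails there. An $m$-bad pair is $m'$-bad for all $m'\le m$. Suppose the lemma is false. For each $\nu$, choose $\zeta_\nu$ so that $(\nu,\zeta_\nu)$ is $m$-bad for the largest possible $m\le\nu$; if there is no such $m$, put $\zeta_\nu=0$. Then, for each fixed $m$, the pair $(\nu,\zeta_\nu)$ is $m$-bad for almost all $\nu$.

Let $\mathbf e$ be a resolution from Lemma 2 for $\boldsymbol\zeta=[\zeta_\nu]$, and let $e$ be its limit. Apply (P) to $e$, with $\Delta\subset B(0,\varrho)$. Over $\mathcal B(\Delta)$, each $e_{j,\nu}$ tends to $e_j$ in operator norm. Apply Lemma 1 to $(e_{j+1},e_j)$ with $j=\max(i,1)$. It gives $C$ such that, for almost all $\nu$, the equation
$$e_{i+1,\nu}x=y,\qquad \|x\|\le C\|y\| \tag{5}$$
is solvable over $\mathcal B(\Delta)$ for all $y\in\operatorname{im}e_{1,\nu}$ if $i=0$, and for all $y\in\ker e_{i,\nu}$ if $i\ge1$.

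Now put $\boldsymbol\lambda=[\omega(\zeta_\nu)]$ and $V=O[\boldsymbol\lambda]$. This is the localization of $O$ obtained by inverting $1/\boldsymbol\lambda\in O$. It consists of the classes $[c_\nu]$ with $|c_\nu|\le\omega(\zeta_\nu)^m$ for some $m$ and almost all $\nu$.

Since $\boldsymbol\zeta\in V^n$, we have $V[w]=V[z]$. Hence $\mathbf d$ and $\mathbf e$ both localize to free resolutions of the same module $V[z]^p/(L\cap V[z]^p)$. By the comparison theorem, there are chain maps $\mathbf a:\mathbf d\to\mathbf e$ and $\mathbf b:\mathbf e\to\mathbf d$, equal to the identity in degree $0$, and a homotopy $\mathbf s$ with
$$1-\mathbf b_i\mathbf a_i=\mathbf d_{i+1}\mathbf s_i+\mathbf s_{i-1}\mathbf d_i.$$
The last term is absent if $i=0$. All these matrices have entries in $V[w]$. So the representatives of $\mathbf a_i$, $\mathbf b_{i+1}$ and $\mathbf s_i$ are bounded on $\zeta_\nu+\Delta$ by a fixed power of $\omega(\zeta_\nu)$, for almost all $\nu$.

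Let $g$ be as in the lemma, with $\zeta=\zeta_\nu$. Since $\mathbf a$ is a chain map, (5) applies to $y=a_{i,\nu}g$. Then
$$h=b_{i+1,\nu}x+s_{i,\nu}g$$
satisfies $d_{i+1,\nu}h=g$ on $\zeta_\nu+\Delta$, and it is bounded there by a fixed power of $\omega(\zeta_\nu)$. The set of $\nu$ for which this works does not depend on $g$. Thus, for large $m$, the pair $(\nu,\zeta_\nu)$ is not $m$-bad for almost all $\nu$. This is a contradiction. ∎

### 3.3. Globalization

For $k\ge0$, cover $\mathbb C^n=\mathbb R^{2n}$ by the cubes
$$U_{k,\alpha}=\{z:|z-3^{-k}\alpha|_\infty<3^{-k}\},\qquad\alpha\in\mathbb Z^{2n}.$$
Each point lies in at most $4^n$ cubes of level $k$. Let $\alpha'$ be the integer vector nearest to $\alpha/3$. Then $U_{k,\alpha'}$ contains the $3^{-k-1}$-neighbourhood of $U_{k+1,\alpha}$. We use $\alpha\mapsto\alpha'$ as the refinement map.

We consider the following sequences $\mathcal F=(\mathcal F_\nu)$ of presheaves:

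- $\mathcal H^r$ and $\mathcal K_i$, with the $L^2$ norm;
- $\mathcal L^j$, the $(0,j)$-forms $g$ with $g,\bar\partial g\in L^2_{\rm loc}$, with norm $\|g\|_{L^2}+\|\bar\partial g\|_{L^2}$;
- $\mathcal Z^j\subset\mathcal L^j$, the $\bar\partial$-closed forms, so that $\mathcal Z^0=\mathcal H$.

A *tempered $s$-cochain of level $k$* is a sequence $(c_\nu)$ of alternating Čech $s$-cochains for the $k$-th covering, with values in $\mathcal F_\nu$, that satisfies the following bound. For some $m$ and almost all $\nu$, on every nonempty intersection $U_\sigma$ of $s+1$ cubes,
$$\|c_{\nu,\sigma}\|_{U_\sigma}\le\inf_{U_\sigma}\exp\varphi_\nu^{[m]}.$$
We identify sequences that agree for almost all $\nu$.

Coboundaries and refinements preserve temperedness. Let $C^\bullet(\mathcal F)$ be the direct limit of these complexes over $k$, and let $H^\bullet(\mathcal F)$ be its cohomology. Note that $C^s(\mathcal F)=0$ for $s\ge4^n$.

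**Lemma 4.** *$H^s(\mathcal H)=0$ for $s\ge1$.*

*Proof.* The sets $U_\sigma$ are convex and of bounded diameter. Translate each to the origin and apply (H) with $\psi=0$. This shows that
$$0\to C^\bullet(\mathcal Z^j)\to C^\bullet(\mathcal L^j)\xrightarrow{\bar\partial}C^\bullet(\mathcal Z^{j+1})\to0$$
is exact.

Next, $H^s(\mathcal L^j)=0$ for $s\ge1$. Indeed, let $(\chi_\alpha)$ be a smooth partition of unity subordinate to the $k$-th covering and consisting of translates of one function. A cocycle $c$ is the coboundary of $c'_\sigma=\sum_\alpha\chi_\alpha c_{\alpha\sigma}$, which is tempered by (4).

Finally, $H^0(\mathcal L^j)\to H^0(\mathcal Z^{j+1})$ is onto. An element of the target is a sequence of global closed forms $g_\nu$. Summing the bounds over the cubes gives $\int|g_\nu|^2\exp(-2\varphi_\nu^{[m]})\le C$ for some $m$ and $C$ and almost all $\nu$. The solutions of $\bar\partial h_\nu=g_\nu$ given by (H) on $\mathbb C^n$ are tempered by (4).

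The long exact sequence now gives $H^1(\mathcal Z^j)=0$ and $H^{s+1}(\mathcal Z^j)\cong H^s(\mathcal Z^{j+1})$, for all $j\ge0$ and $s\ge1$. The lemma follows. ∎

We claim that, for every $i\ge0$, the sequence
$$0\to C^\bullet(\mathcal K_{i+1})\to C^\bullet(\mathcal H^{r_{i+1}})\xrightarrow{d_{i+1}}C^\bullet(\mathcal K_i)\to0 \tag{6}$$
is exact. The maps are well defined because the $d_{i+1,\nu}$ have bounded degrees and coefficients. Only surjectivity needs proof.

Let $c$ be a tempered cochain of level $k$ with values in $\mathcal K_i$. Take $m$ from Lemma 3 for $\varrho=3^{-k-2}$. Refine $c$ to a level $l>k$ whose cubes have diameter less than $\varrho/m$. In each nonempty intersection $U_\sigma$ of level $l$, pick a point $\zeta$.

The component of the refined cochain on $U_\sigma$ is the restriction of a component of $c$, whose domain contains $B(\zeta,3\varrho)$. By the mean value inequality, the supremum of that component on $B(\zeta,\varrho)$ is at most a fixed multiple of its $L^2$ norm. Lemma 3 gives a preimage on $B(\zeta,\varrho/m)\supset U_\sigma$. Chosen alternatingly, these preimages form a tempered cochain by (4). This proves the claim.

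By (6) and Lemma 4, $H^s(\mathcal K_i)\cong H^{s+1}(\mathcal K_{i+1})$ for $s\ge1$. Hence
$$H^1(\mathcal K_1)\cong H^{4^n}(\mathcal K_{4^n})=0,$$
and so $d_1:H^0(\mathcal H^{r_1})\to H^0(\mathcal K_0)$ is onto.

Let $\mathbf E_1,\dots,\mathbf E_{r_1}$ be the images of the basis vectors under $\mathbf d_1$. They generate $L$ over ${}^*\mathbb C[z]$. Therefore, for almost all $\nu$:

- $E_{i,\nu}=Q_{i,\nu}P_\nu$, with $\deg Q_{i,\nu}$ and $\|E_{i,\nu}\|$ bounded independently of $\nu$;
- the rows of $P_\nu$ are polynomial combinations of the $E_{i,\nu}$.

The second fact and the bound $|v_\nu P_\nu|\le e^{\varphi_\nu}$ show that $(v_\nu P_\nu)\in H^0(\mathcal K_0)$. Hence, for almost all $\nu$,
$$v_\nu P_\nu=\sum_{i=1}^{r_1}a_{i,\nu}Q_{i,\nu}P_\nu$$
with tempered entire functions $a_{i,\nu}$. The mean value inequality and (4) give $|a_{i,\nu}|\le\exp\varphi_\nu^{[m]}$ for a fixed $m$. After dividing the $Q_{i,\nu}$ by a constant and multiplying the $a_{i,\nu}$ by it, we obtain the conclusion of Theorem C for one $N$ and almost all $\nu$. ∎

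## 4. Proof of Theorem B

For $T\in\mathcal E'(\Omega)$, write $\widehat T(z)=\langle T,e^{x\cdot z}\rangle$. Put
$$H_j(\eta)=\max_{x\in K_j}x\cdot\eta,\qquad W_j(z)=\omega(z)^je^{H_j(\operatorname{Re}z)}.$$
Each $\log W_j$ is a weight.

Call a quantity *controlled* if it is at most $(B_m)^m$, where $m$ depends only on its indices, on $n,p,q,\mu$ and on the exhaustion. Constants depending only on these data are controlled, because $B_1\ge2$. Finite products, finite maxima and fixed powers of controlled quantities $\ge1$ are controlled.

**Lemma 5.** *There are controlled numbers $M_j\ge1$ with the following property. If $g\in C^\infty(\Omega)$ satisfies $\|g\|_j\le B_j$ for all $j$, and $T\in\mathcal E'(\Omega)$ satisfies $|\widehat T|\le\sup_jW_j/M_j$, then $|\langle T,g\rangle|\le1$.*

*Proof.* Fix a smooth partition of unity $(\chi_l)_{l\ge1}$ on $\Omega$, supported in a locally finite family of closed balls $\Gamma_l\subset\Omega$. For every $\eta\in\mathbb R^n$, Fourier inversion gives
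$$\langle T,\chi_lg\rangle=(2\pi)^{-n}\int_{\mathbb R^n}\widehat T(\eta+i\xi)\,\widehat{\chi_lg}(-\eta-i\xi)\,d\xi.$$
Integrating by parts up to $2j+2n$ times bounds $|\widehat{\chi_lg}(-z)|$ by a controlled multiple of
$$\omega(z)^{-j-n}\exp\Big(-\min_{x\in\Gamma_l}x\cdot\operatorname{Re}z\Big).$$
The integrals $\int\omega(\eta+i\xi)^{-n}d\xi$ are bounded uniformly in $\eta$. So there are controlled $A_{jl}\ge1$, independent of $g$, $T$ and $\eta$, such that for any choice of the $M_j$,
$$|\langle T,\chi_lg\rangle|\le\sum_j\frac{A_{jl}}{M_j}\exp\Big(H_j(\eta)-\min_{x\in\Gamma_l}x\cdot\eta\Big). \tag{7}$$

The set $I_l=\{j:K_j\cap\Gamma_l=\emptyset\}$ is a finite initial segment. By strict separation of compact convex sets, there is $\theta_l\in\mathbb R^n$ such that the numbers
$$c_{jl}=H_j(\theta_l)-\min_{x\in\Gamma_l}x\cdot\theta_l$$
satisfy $c_{jl}\le-1$ for $j\in I_l$. With empty maxima equal to $1$, define
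$$t_l=\max_{j\in I_l}2^{j+l}A_{jl},\qquad M_j=\max_{l:\,j\notin I_l}2^{j+l}A_{jl}\,t_l^{|c_{jl}|}.$$
Each $K_j$ meets only finitely many balls, so both maxima are over finite sets. Thus $t_l$ and $M_j$ are controlled.

Take $\eta=\theta_l\log t_l$ in (7). The $j$-th term becomes $A_{jl}t_l^{c_{jl}}/M_j$. It is at most $2^{-j-l}$, by the choice of $t_l$ if $j\in I_l$, and by the choice of $M_j$ otherwise. Summing over $j$ and $l$ proves the lemma. ∎

*Proof of Theorem B.* Put $D=N(n,p+q,q,\mu)$. For $\delta>0$, let $P_\delta=[\,P\ \ \delta I_q\,]$. Then $\|QP_\delta\|\ge\|QP\|$, and the map $v\mapsto vP_\delta$ is injective.

Choose constants $C_j\ge1$ with $\exp\big((\log W_j)^{[D]}\big)\le C_jW_{j+D}$. Set
$$M_j'=C_jM_{j+D},\qquad\Psi_J=\max_{j\le J}W_j/M_j'.$$
On $\mathcal E'(\Omega)^{p+q}$, define a seminorm as the decreasing limit
$$\rho(S)=\lim_{J\to\infty}\ \sup_{\mathbb C^n}|\widehat S|/\Psi_J.$$
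On a bounded subset of $\mathcal E'(\Omega)^{p+q}$ there is a uniform estimate $|\widehat S|\le CW_j$. Hence $\rho$ is finite and bounded on bounded sets. It is continuous because $\mathcal E'(\Omega)$ is bornological.

For $T\in\mathcal E'(\Omega)^q$, let $T'$ be its image under the transpose of $P_\delta(\partial)$, so that $\widehat{T'}=\widehat TP_\delta$. We claim that
$$|\langle T,f\rangle|\le D\,\rho(T'). \tag{8}$$

By homogeneity, it suffices to show that $|\langle T,f\rangle|\le D$ whenever $|\widehat TP_\delta|\le\Psi_J$ for some $J$. Theorem C and injectivity give $\widehat T=\sum_{i=1}^Da_iQ_i$, where
$$\deg Q_i\le D,\qquad\|Q_iP_\delta\|\le1,\qquad|a_i|\le\max_{j\le J}W_{j+D}/M_{j+D}.$$
By the Paley–Wiener–Schwartz theorem, $a_i=\widehat{T_i}$ with $T_i$ supported in $K_{J+D}$. Thus
$$\langle T,f\rangle=\sum_{i=1}^D\langle T_i,Q_i(\partial)f\rangle.$$
By (3), $\|Q_i(\partial)f\|_j\le B_j$ for all $j$. Lemma 5 bounds each term by $1$, which proves (8).

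By (8) and the classical Hahn–Banach theorem, the functional $T'\mapsto\langle T,f\rangle$ extends to a linear functional on $\mathcal E'(\Omega)^{p+q}$ bounded by $D\rho$. By reflexivity, the extension is given by some $(u_\delta,u_\delta')\in C^\infty(\Omega)^{p+q}$, and
$$P(\partial)u_\delta+\delta u_\delta'=f.$$
For $x\in K_j$ and $|\alpha|\le j$ we have $|z^\alpha e^{x\cdot z}|\le W_j(z)$. Testing on derivatives of Dirac measures therefore gives
$$\|u_\delta\|_j\le DM_j',\qquad \|u_\delta'\|_j\le DM_j'.$$
These bounds are controlled and independent of $\delta$. By the Arzelà–Ascoli theorem, $u_\delta$ converges in $C^\infty(\Omega)^p$ along a sequence $\delta\to0$. The limit is the required solution. ∎

*Proof of Corollary 2.* Pass to a subsequence along which the spaces $Y_\nu=\{QP_\nu:\deg Q\le D\}$ converge in a Grassmannian to a space $Y$. Let the rows of $P_\infty$ span $Y$. Each element of $Y$ is a limit of elements of $Y_\nu$, so limits of solutions of the $P_\nu$ solve $P_\infty$.

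Conversely, let $P_\infty(\partial)u=0$. Choose positive $\eta_\nu\to0$ with $\operatorname{dist}(X,Y)\le\eta_\nu\|X\|$ for all $X\in Y_\nu$. Then $f_\nu=\eta_\nu^{-1}P_\nu(\partial)u$ satisfies (3) for $P_\nu$, with $B_j$ independent of $\nu$. By Theorem B, $f_\nu=P_\nu(\partial)r_\nu$ for a bounded sequence $(r_\nu)$. The functions $u-\eta_\nu r_\nu$ solve the homogeneous systems $P_\nu$ and tend to $u$. ∎

## 5. Proof of Theorem A

Suppose $f=P(\partial)u$. Writing $QP=\|QP\|X_0$ with $X_0\in R[z]^p$, we get $Q(\partial)f=\|QP\|X_0(\partial)u$. So (2) is necessary. Condition (1) is necessary in (b) because $Q(\partial)$ is continuous.

For sufficiency, choose representatives $f_\varepsilon$ and $P_\varepsilon$, with $\deg P_\varepsilon\le\mu$. Let $D$ and $m_j$ be the constants of Theorem B for $q\times(p+q)$ matrices.

By the singular value decomposition, the space of complex rows of degree at most $D$ has an orthonormal basis $Q_{1,\varepsilon},\dots,Q_{s,\varepsilon}$ such that the rows $Q_{i,\varepsilon}P_\varepsilon$ are pairwise orthogonal. Put $\sigma_{i,\varepsilon}=\|Q_{i,\varepsilon}P_\varepsilon\|$. These nets define rows $Q_i\in R[z]^q$ and numbers $\sigma_i=\|Q_iP\|\in R$.

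For positive numbers $a_\varepsilon,b_\varepsilon$, to be chosen, put
$$\beta_{j,\varepsilon}=\max_i\frac{\|Q_{i,\varepsilon}(\partial)f_\varepsilon\|_j}{a_\varepsilon\sigma_{i,\varepsilon}+b_\varepsilon}.$$
If $Q=\sum_i c_iQ_{i,\varepsilon}$, then
$$\big\|Q\,[\,a_\varepsilon P_\varepsilon\ \ b_\varepsilon I_q\,]\big\|^2=\sum_i|c_i|^2\big(a_\varepsilon^2\sigma_{i,\varepsilon}^2+b_\varepsilon^2\big).$$
By the Cauchy–Schwarz inequality, $f_\varepsilon$ satisfies (3) for this augmented matrix, with $B_j=2+\sqrt{2s}\,\beta_{j,\varepsilon}$. Theorem B gives
$$f_\varepsilon=P_\varepsilon(\partial)(a_\varepsilon u_\varepsilon)+b_\varepsilon u_\varepsilon',\qquad\|u_\varepsilon\|_j,\ \|u_\varepsilon'\|_j\le\big(2+\sqrt{2s}\,\beta_{m_j,\varepsilon}\big)^{m_j}. \tag{9}$$

**(a)** Assume (2) for $Q_1,\dots,Q_s$. Then
$$Q_{i,\varepsilon}(\partial)f_\varepsilon=\sigma_{i,\varepsilon}g_{i,\varepsilon}+h_{i,\varepsilon},$$
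with $g_i$ moderate and $h_i$ negligible. Choose $\varepsilon_k\downarrow0$ such that $\|h_{i,\varepsilon}\|_k\le\varepsilon^k$ for all $i$ and all $\varepsilon\le\varepsilon_k$. Put $a_\varepsilon=1$. Put $b_\varepsilon=\varepsilon^k$ on $(\varepsilon_{k+1},\varepsilon_k]$, and $b_\varepsilon=1$ for $\varepsilon>\varepsilon_1$.

The net $b_\varepsilon$ is negligible, and $\beta_{j,\varepsilon}\le1+\max_i\|g_{i,\varepsilon}\|_j$ for $\varepsilon\le\varepsilon_j$. By (9), the nets $u_\varepsilon$ and $u_\varepsilon'$ are moderate. Hence $b_\varepsilon u_\varepsilon'$ is negligible, and $P(\partial)u=f$.

**(b)** Assume (1), and fix $k$ and $m$. We claim that there is $l$ such that
$$\|Q_{i,\varepsilon}(\partial)f_\varepsilon\|_{m_k}\le\varepsilon^{-l}\sigma_{i,\varepsilon}+\varepsilon^m$$
for all $i$ and all small $\varepsilon$.

If not, then for some $i$ there is a sequence $\varepsilon_l\downarrow0$ such that the inequality with exponent $l$ fails at $\varepsilon_l$. Let $e\in R$ be the class of the characteristic function of $\{\varepsilon_l:l\in\mathbb N\}$. The left side of the inequality is moderate, so $e\sigma_i=0$, that is, $(eQ_i)P=0$. The left side exceeds $\varepsilon^m$ along the sequence, so $eQ_i(\partial)f\ne0$. This contradicts (1).

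Now take $a_\varepsilon=\varepsilon^{-l}$ and $b_\varepsilon=\varepsilon^m$. All the nets $\beta_{j,\varepsilon}$ are moderate, and $\beta_{m_k,\varepsilon}\le1$ for small $\varepsilon$. By (9), $a_\varepsilon u_\varepsilon$ is moderate and
$$\|f_\varepsilon-P_\varepsilon(\partial)(a_\varepsilon u_\varepsilon)\|_k=O(\varepsilon^m).$$
Since $k$ and $m$ were arbitrary, $f$ lies in the closure of the range. ∎

*Proof of Corollary 1.*

1. Apply Theorem A(a) to a matrix $P$ whose rows generate $L$, with $f$ the vector of their images under $\Phi$.
2. Condition (2) is local, by a partition of unity.
3. Put $L=R[z]^qP$ and $c=\|QP\|$. Flatness gives $L\cap cR[z]^p=cL$, so $QP=cQ'P$ for some $Q'$. Then (1) yields $Q(\partial)f=cQ'(\partial)f$, which is (2). The range is closed by Theorem A(b).
4. If $P$ is complex, its cokernel over $R[z]$ is obtained by applying the exact functor $R\otimes_{\mathbb C}-$, so it is free over $R$. For the same reason, the relations $QP=0$ over $R[z]$ are generated by complex ones. Now use part 3 and Baer's criterion. ∎

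## 6. Proof of Theorem D

**Necessity.** Let $f\in\overline L$, and let $\mathcal M$ be the module generated by $J_{\mathfrak u}L$. Each Taylor coefficient is a continuous map $\mathcal G(\Omega)\to F_{\mathfrak u}$. Modulo $(X)^{k+1}$, the module $\mathcal M$ is a subspace of a finite-dimensional $F_{\mathfrak u}$-space. It is defined by linear equations, so it is closed. Hence $J_{\mathfrak u}f\in\mathcal M+(X)^{k+1}F_{\mathfrak u}[[X]]^p$ for all $k$. By Krull's intersection theorem, $J_{\mathfrak u}f\in\mathcal M$.

**Sufficiency.** Fix a compact set $K\subset\Omega$, a compact neighbourhood $K'\subset\Omega$ of $K$, and integers $k,m\ge1$. We construct $h\in L$ with
$$\|f_\varepsilon-h_\varepsilon\|_{C^k(K)}=O(\varepsilon^m).$$

Fix representatives of $f$ and of all elements of $L$. Let $E$ be the Hilbert space of $\mathbb C^p$-valued polynomials of degree at most $k$, and put $d=\dim E$. Write $j_xg\in E$ for the Taylor polynomial of $g(x+\cdot)$.

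For a finite set $G\subset L$ and a family $a=(a_g)_{g\in G}$ of scalar polynomials of degree at most $k$, put
$$h_{x,a}=\sum_{g\in G}a_g(\cdot-x)\,g_\varepsilon,\qquad A_Ga=j_xh_{x,a}.$$
The linear map $A_G$ depends on $(\varepsilon,x)$. If $G\subset G'$, then $A_G$ is a restriction of $A_{G'}$.

*Step 1: compactness.* For every $s\in\mathbb N$ there are a finite $G\subset L$ and $t\in\mathbb N$ such that, for all small $\varepsilon$ and all $x\in K$, some $a$ satisfies
$$\|a\|\le\varepsilon^{-t},\qquad\|j_xf_\varepsilon-A_Ga\|\le\varepsilon^s. \tag{10}$$

Suppose not. For each $(G,t,\eta)$, consider the set of pairs in $(0,\eta)\times K$ at which (10) has no solution. These sets are nonempty and directed downwards, so they all belong to some point $\mathfrak u$. The hypothesis at $\mathfrak u$ gives a finite $G$ and a solution over $F_{\mathfrak u}$ of $j_xf=A_Ga$. Its representatives satisfy (10), for some $t$, on a set in $\mathfrak u$. This is a contradiction.

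The exponent $t$ may be much larger than $s$, so these approximations cannot yet be patched together. We improve them by finding a gap in the singular values.

*Step 2: a hierarchy of scales.* Choose $c\in\mathbb N$ with $2\|j_xf_\varepsilon\|\le\varepsilon^{-c}$ for $x\in K$ and small $\varepsilon$. Start with $G_0=\emptyset$ and $t_0=b_{-1}=0$. For $i=0,\dots,d$, make the following choices.

- Choose an integer $b_i>b_{i-1}$ so large that, for small $\varepsilon$, all derivatives of order $k+1$ of $f_\varepsilon-h_{x,a}$ are bounded by $\varepsilon^{m-b_i}$ on $K'$ whenever $x\in K$, $a$ is indexed by $G_i$, and $\|a\|\le\varepsilon^{-t_i-c}$. This is possible by moderateness.
- Put $s_i=m+kb_i$, and take $(G,\tau_i)$ from Step 1 for $s=s_i$.
- Put $G_{i+1}=G_i\cup G$ and $t_{i+1}=s_i+\tau_i+t_i+c$.

Fix $\varepsilon$ small enough for these finitely many conditions, and fix $x\in K$. Let $r_i$ be the number of singular values of $A_{G_i}$ that are at least $\varepsilon^{t_i}$. By the min–max principle,
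$$0=r_0\le r_1\le\dots\le r_{d+1}\le d.$$
So $r_i=r_{i+1}=r$ for some $i\le d$. Call the least such $i$ the *type* of $x$.

Let $\pi$ be the orthogonal projection of $E$ onto the span of the first $r$ left singular vectors of $A_{G_{i+1}}$. Then
$$\|(1-\pi)A_{G_{i+1}}\|\le\varepsilon^{t_{i+1}}.$$
There is an $r$-dimensional space on which $\|A_{G_i}a\|\ge\varepsilon^{t_i}\|a\|$. On that space, $\|\pi A_{G_i}a\|\ge\frac12\varepsilon^{t_i}\|a\|$, so $\pi A_{G_i}$ maps it onto $\pi E$. Hence there is $a$, indexed by $G_i$, with
$$\pi A_{G_i}a=\pi j_xf_\varepsilon,\qquad\|a\|\le\varepsilon^{-t_i-c}.$$
Using (10) to bound $(1-\pi)j_xf_\varepsilon$, we obtain
$$\|j_xf_\varepsilon-A_{G_i}a\|\le\varepsilon^{s_i}+\varepsilon^{t_{i+1}-\tau_i}+\varepsilon^{t_{i+1}-t_i-c}\le3\varepsilon^{s_i}.$$

Put $h_x=h_{x,a}$ and $\delta_x=\varepsilon^{b_i}$, so that $\varepsilon^{s_i}=\varepsilon^m\delta_x^k$. Taylor's formula and the choice of $b_i$ give
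$$|\partial^\alpha(f_\varepsilon-h_x)|\le C\varepsilon^m\delta_x^{k-|\alpha|}\quad\text{on }B(x,2\delta_x),\qquad|\alpha|\le k, \tag{11}$$
with $C$ independent of $\varepsilon$ and $x$.

*Step 3: patching.* For each $i$, choose a maximal $\varepsilon^{b_i}$-separated set of points of type $i$. List all the chosen points as $x_1,x_2,\dots$, in order of nonincreasing radius $\delta_l=\delta_{x_l}$. The list is finite and the open balls $B(x_l,\delta_l)$ cover $K$. The doubled balls overlap at most $(d+1)5^n$ times.

Fix $\chi\in C_c^\infty(B(0,2))$ equal to $1$ on $B(0,1)$. Put
$$\chi_l=\chi\Big(\frac{\cdot-x_l}{\delta_l}\Big),\qquad\psi_l=\chi_l\prod_{l'<l}(1-\chi_{l'}).$$
Then $\sum_l\psi_l=1$ near $K$. The ordering and the bounded overlap give $|\partial^\alpha\psi_l|\le C_\alpha\delta_l^{-|\alpha|}$ for every $\alpha$.

The net $h_\varepsilon=\sum_l\psi_lh_{x_l}$ therefore has the form $\sum_{g\in G_d}c_{g,\varepsilon}\,g_\varepsilon$, with moderate nets $c_{g,\varepsilon}$ of smooth functions. It represents an element $h\in L$. Near $K$,
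$$f_\varepsilon-h_\varepsilon=\sum_l\psi_l\,(f_\varepsilon-h_{x_l}).$$
Leibniz's rule, (11) and the bounded overlap give $\|f_\varepsilon-h_\varepsilon\|_{C^k(K)}=O(\varepsilon^m)$. Hence $f\in\overline L$.

For the last assertion of the theorem, necessity shows that each ideal $J_{\mathfrak u}^{-1}(\mathfrak a)$ is closed. Sufficiency shows that every closed ideal is an intersection of such ideals. ∎

## References

1. J. Aragona, S. O. Juriaans, Some structural properties of the topological ring of Colombeau's generalized numbers, *Comm. Algebra* 29 (2001), 2201–2230.
2. J. Aragona, S. O. Juriaans, O. R. B. Oliveira, D. Scarpalézos, Algebraic and geometric theory of the topological ring of Colombeau generalized functions, *Proc. Edinb. Math. Soc.* 51 (2008), 545–564.
3. *The homogeneous Arveson–Douglas theorem*, preprint, arXiv:2611.41335 (2026).
4. A. Douady, Le problème des modules pour les sous-espaces analytiques compacts d'un espace analytique donné, *Ann. Inst. Fourier* 16 (1966), 1–95.
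5. L. van den Dries, K. Schmidt, Bounds in the theory of polynomial rings over fields. A nonstandard approach, *Invent. Math.* 76 (1984), 77–91.
6. L. Ehrenpreis, *Fourier Analysis in Several Complex Variables*, Wiley, 1970.
7. C. Garetto, Fundamental solutions in the Colombeau framework: applications to solvability and regularity theory, arXiv:math/0701344.
8. C. Garetto, Sufficient conditions of local solvability for partial differential operators on spaces of Colombeau type, *Electron. J. Differential Equations* 2009, No. 116.
9. C. Garetto, H. Vernaeve, Hilbert $\widetilde{\mathbb C}$-modules: structural properties and applications to variational problems, arXiv:0707.1104.
10. R. Harvey, J. Polking, Removable singularities of solutions of linear partial differential equations, *Acta Math.* 125 (1970), 39–56.
11. L. Hörmander, *An Introduction to Complex Analysis in Several Variables*, 3rd ed., North-Holland, 1990.
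12. L. Hörmander, *The Analysis of Linear Partial Differential Operators I*, Springer, 1983.
13. G. Hörmann, M. Oberguggenberger, Elliptic regularity and solvability for partial differential equations with Colombeau coefficients, arXiv:math/0301331.
14. D. Kebiche, P. Giordano, The Hahn–Banach theorem in spaces of nonlinear generalized functions, arXiv:2410.08679.
15. A. Khelif, D. Scarpalézos, Maximal closed ideals of the Colombeau algebra of generalized functions, *Monatsh. Math.* (2021).
16. B. Malgrange, Systèmes différentiels à coefficients constants, *Séminaire Bourbaki* 1962/63, exposé 246.
17. F. Mantlik, Partial differential operators depending analytically on a parameter, *Ann. Inst. Fourier* 41 (1991), 577–599.
18. V. P. Palamodov, *Linear Differential Operators with Constant Coefficients*, Springer, 1970.
19. M. Raynaud, L. Gruson, Critères de platitude et de projectivité, *Invent. Math.* 13 (1971), 1–89.
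20. The Stacks Project Authors, *The Stacks Project*.
21. F. Treves, Fundamental solutions of linear partial differential equations with constant coefficients depending on parameters, *Amer. J. Math.* 84 (1962), 561–577.
22. H. Vernaeve, Ideals in the ring of Colombeau generalized numbers, arXiv:0707.0698.
23. H. Whitney, On ideals of differentiable functions, *Amer. J. Math.* 70 (1948), 635–658.
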